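\documentclass[preprint,aps,prd,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Curved Teleparallel Robertson--Walker $F(T)$-gravity solutions with a scalar field: all power laws and their global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytical teleparallel Robertson--Walker (TRW) $F(T)$ solutions with a scalar field source, $k=\pm1$ and $a(t)=a_0t^n$ have been obtained for $n=\frac12$, $1$, $2$ and in a large-$n$ limit. We give them in closed form for every real $n\neq0,1$ and every power-law or logarithmic field. We then decide which of them come from a single function $F(T)$. For $n>0$, $n\ne1$, the torsion scalar has a turning point in the closed geometry and in one of the two open geometries. We prove that if $\dot\phi^2$ is a finite sum of powers of $t$, a solution crosses this point only when $F$ is a polynomial, in $T$ for $k=+1$ and in $\sqrt T$ for $k=-1$. As a consequence, no power-law, logarithmic or exponential field supports a closed power-law universe through that time. In the open geometry with a turning point, no non-constant canonical field supports one for all times. In the other open geometry all our solutions are global. For each $n>1$ exactly one of them has a general relativity limit, and it is a late-time attractor.
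\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Teleparallel gravity describes the gravitational field by a coframe and a flat spin-connection, and its $F(T)$ version takes a function of the torsion scalar $T$ as Lagrangian \cite{Krssak,Review}. The pairs having the six Robertson--Walker symmetries are called teleparallel Robertson--Walker (TRW) geometries. They and their field equations (FEs) are known for $k=0,\pm1$ \cite{HJKP,Hohmann,CHM,CLG}. For $k=-1$ the connection contains a sign $\delta=\pm1$, and the two signs give different FEs for an expanding universe.

A standard way to find solutions is to prescribe the scale factor and the source and to reconstruct $F$. For $k=0$ this has been done for fluids and scalar fields \cite{Setare,Amoros,Chakrabarti,CLG}. For $k=\pm1$, there are solutions with a linear scale factor when $F$ is a power of $T$ \cite{Paliathanasis}, bounces for particular models \cite{Casalino}, and a stability analysis around $k=0$ \cite{CLG}. The closest work is that of Landry \cite{Landry}. He wrote the $k=\pm1$ solution with a scalar field as nested integrals, the outer one over $T$. For $a=a_0t^n$ he evaluated them for $n=\frac12$, $1$, $2$ and large $n$, where $T(t)$ is easily inverted, and for selected fields. The later work on Chaplygin and polytropic gases gives approximate curved solutions for similar expansion regimes \cite{Landry2}. Recent reconstructions in other geometries work on branches where $T$ is locally invertible \cite{Landry3}.

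Two questions remain. The first is to find the solutions for the other values of $n$, which include dust-like expansion ($n=\frac23$) and almost all power-law models of inflation and dark energy (DE). The second is whether a reconstructed expression defines a theory. If $T$ takes the same value at two times, the Lagrangian must also take the same value at those times. Two-valued Lagrangians are known from the flat reconstruction of loop quantum cosmology \cite{Amoros}. To our knowledge, it has not been determined when the curved solutions are single-valued. We answer the first question for all $n\neq0,1$, and the second for expanding power laws.

Section~\ref{sect2} recalls the FEs. Section~\ref{sect3} removes the integration over $T$ for any scale factor and gives a criterion for joining two branches. Section~\ref{sect4} contains the closed forms and the polynomial rigidity theorem. Sections~\ref{sect5} and~\ref{sect6} treat global solutions for $k=-1$ and $k=+1$, and Section~\ref{sect7} concludes.

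\section{Summary of Teleparallel Gravity and Field Equations}\label{sect2}

\subsection{Teleparallel $F(T)$ Gravity and TRW Geometry}

We use the conventions of refs.~\cite{CLG,Landry}. The action and the coframe are
\begin{equation}
\int d^4x\left[\frac{h}{2\kappa}F(T)+\mathcal L_{Source}\right],\qquad
h^a_{\ \mu}=\mathrm{Diag}\left[1,\frac{a}{\sqrt{1-kr^2}},ar,ar\sin\theta\right],
\end{equation}
and the spin-connection is the TRW one of ref.~\cite{CLG}. Put $H=\dot a/a$ and
\begin{equation}\label{W}
W=\begin{cases}H+\delta/a,&k=-1,\\ H,&k=0,+1,\end{cases}
\qquad
T=\begin{cases}6W^2,&k=-1,0,\\ 6(H^2-a^{-2}),&k=+1.\end{cases}
\end{equation}
The antisymmetric FEs hold identically. For a source of density $\rho$ and pressure $P$, the symmetric ones are \cite{CLG}
\begin{align}
\kappa\rho&=-\frac F2+6HWF_T,\label{FE1}\\
-S&=\left(\dot H-\frac k{a^2}\right)F_T+W\dot F_T,\qquad S\equiv\frac\kappa2(\rho+P).\label{FE2}
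\end{align}
A \emph{solution} on a time interval $I$ will always mean that these equations hold with one single-valued $C^1$ function $F$ on $T(I)$, such that $F_T(T(t))$ is differentiable in $t$.

We have $\dot T=12W\dot W$ for $k\le0$ and $\dot T=12W(\dot H+a^{-2})$ for $k=+1$. Substitution shows that any function $f(t)$ satisfies
\begin{equation}\label{Id}
\frac{d}{dt}(6HWf)-\frac12f\dot T=6H\left[\left(\dot H-\frac k{a^2}\right)f+W\dot f\right].
\end{equation}

\subsection{Scalar Field Source Conservation Law}

For a canonical field $\phi(t)$ we have $\rho=\dot\phi^2/2+V$ and $S=\kappa\dot\phi^2/2$. Where $\dot\phi\ne0$, the Klein--Gordon equation $\ddot\phi+3H\dot\phi+V'=0$ is equivalent to $\kappa\dot\rho=-6HS$. Hence
\begin{equation}\label{rho}
2\kappa\rho=\Lambda_0-12\int HS\,dt,\qquad V=\rho-\frac S\kappa .
\end{equation}
The functions $a(t)$ and $\phi(t)$ therefore fix $V(\phi)$ up to a constant.

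\section{General Cosmological Solutions}\label{sect3}

\subsection{Monotonic Torsion Scalar}

Define $\chi(t)$ by
\begin{equation}
\dot\chi=\frac\delta a\quad(k=-1),\qquad \chi=0\quad(k=0),\qquad \dot\chi=-\frac1{a^2H}\quad(k=+1).
\end{equation}
In all three cases $\dot H-k/a^2=\dot W+\dot\chi W$. With $\Pi=WF_T$, Equation~\eqref{FE2} becomes
\begin{equation}\label{Pi}
\frac d{dt}\left(e^\chi\Pi\right)=-e^\chi S .
\end{equation}
Equation~\eqref{FE1} then gives $F$ algebraically. On any interval where $\dot T\ne0$, the \textbf{general solution} is
\begin{equation}\label{general}
F\big(T(t)\big)=-\Lambda_0+12He^{-\chi}\left(C-\int e^\chi S\,dt\right)+12\int HS\,dt ,
\end{equation}
with $V$ given by Equation~\eqref{rho}.

We have just shown that this form is necessary. For sufficiency, note that $\dot T\ne0$ implies $W\neq0$. Solve Equation~\eqref{Pi} and put $f=\Pi/W$, so that Equation~\eqref{general} reads $F=12HWf-2\kappa\rho$. Equations~\eqref{Id} and~\eqref{rho} give $\dot F=f\dot T$. Thus $F_T=f$ and both FEs hold.

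Equation~\eqref{general} carries out the outer integration in the general formulas of ref.~\cite{Landry}. It does not require the inverse function $t(T)$, which was the source of the restriction on $n$.

\subsection{Non-Monotonic Torsion Scalar}

Suppose that two intervals with $H\dot T\ne0$ cover the same range of $T$. Write $\rho_i(T)$ and $U_i(T)$ for the values of $\rho$ and $HW$ on interval $i=1,2$, and assume $U_1\ne U_2$. For $k=+1$ this only says that $a_1\neq a_2$, since $U=T/6+a^{-2}$. The two copies of Equation~\eqref{FE1} form a linear system for $F$ and $F_T$, whose solution is
\begin{equation}\label{two}
F=2\kappa\,\frac{\rho_1U_2-\rho_2U_1}{U_1-U_2},\qquad F_T=\frac\kappa6\,\frac{\rho_1-\rho_2}{U_1-U_2}.
\end{equation}
Therefore \textbf{one function $F$ solves the FEs on both intervals if and only if the second expression is the $T$-derivative of the first.} Indeed, in that case Equation~\eqref{FE1} holds on both intervals, and Equation~\eqref{FE2} follows from Equations~\eqref{Id} and~\eqref{rho}. No free constant $C$ remains. For $k=0$ the system is degenerate because $U=T/6$, and the condition reduces to $\rho$ being a function of $T$ \cite{Amoros}.

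\section{Power-Law Cosmological Solutions for any $n$}\label{sect4}

Let $a=a_0t^n$ with $a_0>0$, $t>0$ and $n\ne0,1$. The case $n=1$ has $T\propto t^{-2}$ and is treated in refs.~\cite{Paliathanasis,Landry}. Both curved geometries are covered by the notation
\begin{equation}
(\nu,\beta)=\left(1,\frac\delta{a_0}\right)\ \text{for }k=-1,\qquad
(\nu,\beta)=\left(2,-\frac1{na_0^2}\right)\ \text{for }k=+1,
\end{equation}
\begin{equation}\label{Y}
m=\nu(1-n),\quad x=t^{-\nu},\quad z=\beta t^m=\beta x^{n-1},\quad Y=nx+\beta x^n=x(n+z).
\end{equation}
Then $\chi=z/m$. For $k=-1$ we have $W=Y$ and $T=6Y^2$, and for $k=+1$ we have $T=6nY$.

\subsection{Closed-Form Solutions}

For $\phi=p_0t^p$ we have $S=S_0t^{2p-2}$ with $S_0=\kappa p_0^2p^2/2$. The logarithmic field $\phi=p_0\ln t$ is included as the case $p=0$, with $S_0=\kappa p_0^2/2$. Put $\alpha=(2p-1)/m$ and $B=12nC$. Equations~\eqref{general} and~\eqref{rho} become
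\begin{align}
F&=-\Lambda_0+\frac{e^{-z/m}}t\,\big(B-12nS_0J\big)+\frac{6nS_0}{p-1}\,t^{2p-2},\label{FJ}\\
J&=\int t^{2p-2}e^{z/m}dt=\sum_{j\ge0}\frac{(\beta/m)^j}{j!}\,\frac{t^{m(\alpha+j)}}{m(\alpha+j)},\label{J}\\
\kappa V&=\frac{\Lambda_0}2-\frac{3nS_0}{p-1}\,t^{2p-2}-S_0t^{2p-2},\label{V}
\end{align}
where $t=(\phi/p_0)^{1/p}$ or $e^{\phi/p_0}$ in the last line. For $p=1$, replace $t^{2p-2}/(p-1)$ by $2\ln t$ here and below. The cases are as follows:
\begin{enumerate}
\item \textbf{General} ($\alpha\ne0,-1,-2,\dots$). Let $M={}_1F_1$ be Kummer's function. The series is $J=t^{2p-1}M(\alpha,1+\alpha;z/m)/(2p-1)$. Kummer's transformation $e^{-y}M(\alpha,1+\alpha;y)=M(1,1+\alpha;-y)$ \cite{DLMF} gives
\begin{equation}\label{Kummer}
F=-\Lambda_0+\frac Bt\,e^{-z/m}+6nS_0t^{2p-2}\left[\frac1{p-1}-\frac2{2p-1}\,M\!\left(1,1+\alpha;-\frac zm\right)\right].
\end{equation}

\item \textbf{Resonant} ($\alpha=-N$, $N=0,1,\dots$). Equation~\eqref{FJ} holds with the $j=N$ term of $J$ replaced by $(\beta/m)^N\ln t/N!$.

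\item \textbf{Elementary} ($\alpha=N=1,2,\dots$). Here $J$ is proportional to $\int\chi^{N-1}e^\chi d\chi$. With $e_N(y)=\sum_{i=0}^Ny^i/i!$ and a shift of $B$,
\begin{equation}\label{elem}
F=-\Lambda_0+\frac Bt\,e^{-z/m}+\frac{12nS_0(N-1)!}{m\,t}\left(-\frac m\beta\right)^{N}e_{N-1}\!\left(-\frac zm\right)+\frac{6nS_0}{p-1}\,t^{2p-2}.
\end{equation}
There are thus infinitely many elementary solutions for every $n$. The eight power-law fields treated for $n=\frac12$ and $2$ in ref.~\cite{Landry} all belong to this family, with $N\le3$.

\item \textbf{Exponential} ($\phi=p_0e^{pt}$). Equation~\eqref{general} is linear in $S$. With all integrals taken from a common time, the Taylor series of $e^{2pt}$ gives a locally uniformly convergent sum of the solutions above.
\end{enumerate}
Together with Equation~\eqref{Y}, these formulas give $F(T)$ parametrically on each whole interval where $T$ is monotonic.

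\subsection{Explicit Dependence on $T$}

Let $n>0$ and $Y>0$, so that $Y=\sqrt{T/6}$ for $k=-1$ and $Y=T/6n$ for $k=+1$. Put $\xi=(\beta/n)(Y/n)^{n-1}$ and $x=(Y/n)b$. Equation~\eqref{Y} becomes $b+\xi b^n=1$, and $z=n\xi b^{n-1}$. The root with $b(0)=1$ is Lambert's generalized binomial series \cite{GKP}:
\begin{equation}
b^\mu=\sum_{l\ge0}A_l(\mu)(-\xi)^l,\qquad A_0=1,\quad A_l(\mu)=\frac\mu{l!}\prod_{j=1}^{l-1}(\mu+nl-j).
\end{equation}
By Stirling's formula, this series and that of $\ln b$ converge for $|\xi|<|n-1|^{n-1}/n^n$. Since $M$ is entire, the following expansion converges in the same disc:
\begin{equation}
K(\mu,\sigma)\equiv x^\mu M\!\left(1,\sigma;-\frac zm\right)=\left(\frac Yn\right)^{\mu}\sum_{l\ge0}(-\xi)^l\sum_{i=0}^l\frac{(n/m)^i}{(\sigma)_i}\,A_{l-i}\big(\mu+i(n-1)\big),
\end{equation}
where $(\sigma)_i$ is the rising factorial. With $q=2(1-p)/\nu$ and $p\neq1$, Equation~\eqref{Kummer} on this branch is
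\begin{equation}\label{explicit}
F(T)=-\Lambda_0+B\,K\!\left(\frac1\nu,1\right)+\frac{6nS_0}{p-1}\left(\frac Yn\right)^qb^q-\frac{12nS_0}{2p-1}\,K(q,1+\alpha).
\end{equation}
The $\xi^0$ term is the flat solution of ref.~\cite{Landry}. At fixed $T$ and $a_0$ we have $\xi\to0$ as $n\to\infty$, so Equation~\eqref{explicit} supplies all corrections to the large-$n$ limit of that paper.

\subsection{Solutions through a Turning Point}

Now let $n>0$, $n\ne1$ and $\beta<0$. This means $k=+1$, or $k=-1$ with $\delta=-1$. Since $dY/dx=n(1+z)$, the function $Y(x)$ has one extremum $Y_*$, at the point $x_*$ where $z=-1$. It has one zero, at the point $x_0>x_*$ where $z=-n$. The corresponding times are
\begin{equation}
t_0=(n/|\beta|)^{1/m}<t_*=|\beta|^{-1/m}.
\end{equation}
The torsion scalar has a turning point at $t_*$, and for $k=-1$ also at $t_0$.

Write $G(Y)=F(T)$, $g(x)=G'(Y(x))$ and $R=2\kappa\rho$. Equations~\eqref{FE1}, \eqref{FE2} and~\eqref{rho} become
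\begin{align}
R&=\nu nx\,g-G(Y),\label{R}\\
\nu x\,g'+(\nu-1-z)\,g&=\frac{12S}{\nu x},\qquad xR'=\frac{12n}\nu S.\label{g}
\end{align}

\begin{theorem}\label{rigid}
Let $n>0$, $n\ne1$ and $\beta<0$, and let $S\not\equiv0$ be real-analytic for $t>0$. Suppose that the FEs have a solution on an open interval $I$ containing a turning point of $T$.
\begin{enumerate}
\item[(a)] As $t\to\infty$, $S$ is asymptotic to a nonzero multiple of a negative power of $t$.
\item[(b)] If $S$ is a finite sum of real powers of $t$, then $G$ is a polynomial in $Y$.
\end{enumerate}
\end{theorem}

Conversely, every polynomial $G$ gives a source of type (b) through Equations~\eqref{R}--\eqref{g}. For $k=-1$, it must be even if $t_0\in I$.

\begin{proof}
\emph{Step 1: $G$ continues analytically to $Y=0$.} By Equation~\eqref{g}, $g$ and $R$ extend analytically to all $x>0$. So does $\Phi=\nu nxg-R$, which equals $G(Y(x))$ on $I$ and satisfies $\Phi'=gY'$.

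The function $Y$ maps $(x_*,\infty)$ bijectively onto the open half-line $\mathcal D$ that ends at $Y_*$ and contains $0$. Let $\hat x(Y)$ be its analytic inverse and put $\hat G=\Phi\circ\hat x$. We claim that
\begin{equation}\label{glue}
\Phi(x)=\hat G(Y(x))\quad\text{also for }0<x<x_*.
\end{equation}
Both sides are analytic there, because $Y(x)$ lies strictly between $0$ and $Y_*$. If $t_*\in I$, they agree just below $x_*$ since $G$ is single-valued, and the claim follows.

If $k=-1$ and $t_0\in I$, then $\hat G(Y)=F(6Y^2)$ is even near $0$, so $\Phi(x)=\hat G(-Y(x))$ near $x_0$. For $0<x\le x_0$ we have $-Y(x)\in\mathcal D$, so this identity extends to that whole interval. Hence $\Phi$ is a single-valued function of $Y$ near $x_*$, and the claim follows as before.

\emph{Step 2: late times.} Write $\hat G=\sum_jc_jY^j$ near $0$. Since $Y\to0$ as $x\to0$, Equations~\eqref{R} and~\eqref{glue} give, for small $x$,
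\begin{equation}\label{late}
R=-c_0+\sum_{j\ge1}c_j\,(nx+\beta x^n)^{j-1}\left[(\nu j-1)nx-\beta x^n\right].
\end{equation}
This is an absolutely convergent power series in $x$ and $x^n$. Only finitely many of its exponents $i+ln$ lie below any bound, so the total coefficient of each power is determined by $R$. The series for $S=\nu xR'/12n$ contains only positive powers of $x$ and is not zero. Its lowest term proves (a). Under the hypothesis of (b), $R$ contains only finitely many powers.

\emph{Step 3: irrational $n$.} The exponents $i+ln$ are all distinct, and the coefficient of $x^{jn}$ in Equation~\eqref{late} is $-c_j\beta^j$. Hence only finitely many $c_j$ are nonzero.

\emph{Step 4: rational $n$.} Write $n=n_1/n_2$ in lowest terms and $w=x^{1/n_2}$, so that $Y=nw^{n_2}+\beta w^{n_1}$. Then $R$ and $S$ are polynomials in $w$, and $g=\hat G'(Y)$ is analytic at $w=0$. In the variable $w$, the linear equation~\eqref{g} has no finite singular point other than $0$. Therefore $g$ is an entire function of $w$.

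For $x<x_*$, put $\hat x=\hat x(Y(x))$. By Equation~\eqref{glue}, $\Phi$ and $g$ take the same values at $x$ and $\hat x$. Subtracting the two copies of Equation~\eqref{R} gives
\begin{equation}
g(x)=\frac{R(x)-R(\hat x)}{\nu n\,(x-\hat x)} .
\end{equation}
Since $\hat x^{1/n_2}$ is algebraic in $w$, so is $g$. An entire algebraic function is a polynomial. Hence $g$ and $\Phi$ are polynomials in $w$.

We now use the polynomial form of L\"uroth's theorem \cite{Schinzel}: for $\Phi,Y\in\mathbb C[w]$ with $Y$ non-constant, there is $u\in\mathbb C[w]$ such that $\mathbb C(\Phi,Y)=\mathbb C(u)$ and $\Phi,Y\in\mathbb C[u]$. The polynomials $\Phi$ and $Y$ both take equal values on infinitely many pairs of distinct points. So does $u$, and therefore $d=\deg u\ge2$.

Write $Y=Y_1(u)$ and suppose that $\deg Y_1\ge2$. Choose $\zeta$ with $Y_1'(\zeta)=0$. Then $u-\zeta$ divides
\begin{equation}
\frac{dY}{dw}=n_1w^{n_2-1}\left(1+\beta w^{n_1-n_2}\right),
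\end{equation}
and $Y$ has the same value at all roots of $u-\zeta$. The nonzero roots of $dY/dw$ are simple. The values $Y=(n-1)w^{n_2}$ at these roots are nonzero, and they are pairwise distinct because $n_2$ and $n_1-n_2$ are coprime. A nonzero root of $u-\zeta$ would thus be simple and would be its only root, contrary to $d\geq2$. So $u-\zeta\propto w^d$, and $Y$ is a polynomial in $w^d$. Then $d$ divides both $n_1$ and $n_2$, a contradiction.

Hence $\deg Y_1=1$, and $\Phi$ is a polynomial in $Y$.
\end{proof}

\begin{corollary}\label{single}
Let $n>0$, $n\ne1$ and $\beta<0$, and let $\phi$ be a non-constant power-law, logarithmic or exponential field. For $k=+1$, no solution crosses $t_*$. For $k=-1$, no solution crosses $t_0$, and the only solutions crossing $t_*$ are
\begin{align}
p=1-\frac n2:&\qquad F=-\Lambda_0-\frac{12S_0}\beta\,Y,\label{ex1}\\
n=2,\ p=-1:&\qquad F=-\Lambda_0-\frac{6S_0}{\beta^2}\left(Y^2+\frac{4Y}\beta\right).\label{ex2}
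\end{align}
\end{corollary}

\begin{proof}
Theorem~\ref{rigid}(a) excludes exponential fields. In the other cases $S$ is a single power. By part (b), $g$ is then a finite sum of non-negative powers of $x$.

The left side of the first Equation~\eqref{g} maps $x^\mu$ to $(\nu\mu+\nu-1-z)x^\mu$. Group the exponents of $g$ into classes modulo $(n-1)\mathbb Z$. Each class contributes a sum $x^\mu(g_0+\dots+g_{N-1}z^{N-1})$ with $g_0g_{N-1}\ne0$. Its image has the extreme terms $-g_{N-1}x^\mu z^N$ and $(\nu\mu+\nu-1)g_0x^\mu$. For the total image to be a single power, there must be only one class, and $\nu\mu+\nu-1=0$. For $\nu=2$ this requires $\mu=-\frac12$, which is impossible.

For $\nu=1$ we get $\mu=0$, and cancelling the intermediate terms gives $g=g_0\,e_{N-1}\big(z/(n-1)\big)$. The case $N=1$ is Equation~\eqref{ex1}. If $N\ge2$, then $n>1$ because the exponents are non-negative. As $x\to0$, $g-g_0$ is of order $x^{n-1}$, while $G'(Y)-G'(0)$ is of the order of an integer power of $x$. So $n$ is an integer and $n\geq2$.

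Moreover $g'=G''Y'$ vanishes at $z=-1$, so $e_{N-2}\big(-1/(n-1)\big)=0$. The terms of this alternating sum decrease strictly in size, except for the first two when $n=2$. It therefore vanishes only for $n=2$ and $N=3$, which gives Equation~\eqref{ex2}.

Substitution in Equations~\eqref{R}--\eqref{g} confirms both solutions. Neither is even in $Y$, so neither crosses $t_0$.
\end{proof}

The $\delta=+1$ counterpart of Equation~\eqref{ex2} appears in ref.~\cite{Landry}, as does the $n=\frac12$ case of Equation~\eqref{ex1}. The proofs do not use the sign of $S$. The corollary therefore also applies to a perfect fluid with a linear equation of state and $\rho+P\neq0$.

\section{\boldmath$k=-1$ Cosmological Solutions}\label{sect5}

\subsection{The $\delta=+1$ Geometry}

For $n>0$, $W$ decreases monotonically from $\infty$ to $0$. Equation~\eqref{general} then defines $F$ on all of $0<T<\infty$ for any field with $\dot\phi\ne0$, so all solutions are global. We next ask when the effective coupling $\kappa/F_T$ is positive, and when general relativity (GR) is recovered at small $T$.

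\begin{proposition}\label{viable}
Let $n>0$, $n\ne1$, and let $\phi$ be a power-law or logarithmic field. Then $F_T>0$ for all $T>0$ if and only if $n>1$, $p<\frac12$ and $B\ge0$ in Equation~\eqref{Kummer}. Also, $F_T\to1$ as $T\to0$ if and only if $n>1$, $\phi=p_0\ln t$, $\kappa p_0^2=2n$ and $B=0$.
\end{proposition}

\begin{proof}
Either property makes $\Pi$ positive at late times. By Equation~\eqref{Pi}, this requires $\int^\infty e^\chi S\,dt<\infty$. For $n<1$, $\chi$ grows like $t^{1-n}$ and the integral diverges. For $n>1$, $\chi\to0$ and it converges exactly when $p<\frac12$. In that case $J\to0$ at late times, so
\begin{equation}
e^\chi\Pi=\frac B{12n}+\int_t^\infty e^\chi S\,dt' ,
\end{equation}
which proves the first statement. At late times $W\sim n/t$. Thus $F_T$ is unbounded if $B\ne0$, and $F_T\sim S_0t^{2p}/[n(1-2p)]$ if $B=0$. This tends to $1$ exactly when $p=0$ and $S_0=n$.
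\end{proof}

For each $n>1$ and $a_0$, one model is selected in this way. We set $\Lambda_0=0$, since it cancels between $F$ and $V$ in the action. With $z=t^{1-n}/a_0$ and $T=6(n+z)^2/t^2$, the model is
\begin{equation}\label{model}
F=\frac{6n^2}{t^2}\left[2M\!\left(1,\frac n{n-1};\frac z{n-1}\right)-1\right],\qquad
V=\frac{n(3n-1)}\kappa\,e^{-2\phi/p_0}.
\end{equation}
This is the potential of power-law inflation \cite{LM}, whose flat GR solution is here an exact solution of an open universe. The Kummer function in Equation~\eqref{model} is $M=1+z/n+z^2/[n(2n-1)]+\dots$, with positive terms, and $F_T=nM/(n+z)$. Hence $F_T>1$ everywhere and $F=T+O(T^n)$ as $T\to0$. For $n=2$,
\begin{equation}
F(T)=24a_0^2\,z\,(2e^z-2-z),\qquad z=\sqrt{1+\frac1{a_0}\sqrt{\frac T6}}-1 .
\end{equation}

The solution is also a late-time attractor among TRW solutions of the theory~\eqref{model}, as the flat one is in GR \cite{Halliwell}. By Equation~\eqref{explicit}, $F_T=f(\xi)$ and $F=T\tilde f(\xi)$, where $\xi\propto W^{n-1}$ and $f$, $\tilde f$ are analytic and equal to $1$ at $\xi=0$. For any solution with $W>0$, put $X=\dot\phi/W$, $\Omega=1/(aW)$ and $d\tau=W\,dt$. Equation~\eqref{Pi} gives
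\begin{equation}
E\equiv-\frac{\dot W}{W^2}=\frac{\kappa X^2/2+\Omega f}{f+(n-1)\xi f'} .
\end{equation}
Eliminating $V$ from the Klein--Gordon equation with Equation~\eqref{FE1}, we obtain
\begin{align}
\frac{dX}{d\tau}&=(E-3+3\Omega)X+\frac{p_0}n\left[6(1-\Omega)f-3\tilde f-\frac{\kappa X^2}2\right],\nonumber\\
\frac{d\Omega}{d\tau}&=(E-1+\Omega)\,\Omega,\qquad \frac{d\xi}{d\tau}=-(n-1)E\,\xi .
\end{align}
The exact solution tends to the fixed point $(X,\Omega,\xi)=(p_0/n,0,0)$, where $E=1/n$. The Jacobian there is triangular, with eigenvalues $-(3-1/n)$, $-(1-1/n)$ and $-(1-1/n)$. All are negative for $n>1$, so the fixed point is asymptotically stable.

\subsection{The $\delta=-1$ Geometry}

Here the formulas of Section~\ref{sect4} hold separately on $(0,t_0)$, $(t_0,t_*)$ and $(t_*,\infty)$. No choice of scalar field gives a global solution, and the reason applies to more general scale factors.

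\begin{proposition}\label{nogo}
Let $k=-1$ and $\delta=-1$. Suppose that $\dot a(t_0)=1$ and that $W\to0$ as $t\to\infty$. Then any solution on $[t_0,\infty)$ with $S\ge0$ has $S\equiv0$.
\end{proposition}

\begin{proof}
Since $W=(\dot a-1)/a$ vanishes at $t_0$ and at infinity, $T$ ranges over a compact interval, on which $F_T$ is bounded. The factor $e^\chi$ is bounded because $\dot\chi<0$. Hence $e^\chi WF_T$ vanishes at $t_0$ and at infinity. Equation~\eqref{Pi} gives $\int_{t_0}^\infty e^\chi S\,dt=0$.
\end{proof}

Every power law with $n>0$, $n\ne1$ satisfies the hypotheses.

\section{\boldmath$k=+1$ Cosmological Solutions}\label{sect6}

For $n>0$, $n\neq1$, the formulas of Section~\ref{sect4} hold separately on $(0,t_*)$ and $(t_*,\infty)$. There are two cases to distinguish:
\begin{enumerate}
\item \textbf{Power-law, logarithmic and exponential fields.} By Corollary~\ref{single}, the two pieces never belong to one function $F(T)$, whatever the integration constants. For example, take $n=\frac12$, $a_0=1$ and $\phi=p_0t$, and put $Z=1/(2t)=1\pm\sqrt{1+T/6}$. After redefining the constants, Equation~\eqref{elem} gives\footnote{The source term agrees with ref.~\cite{Landry}. The homogeneous term given there contains $e^{4/Z}$ and an exponential integral. The exponent should be $2t=1/Z$, and the exponential integral then drops out. One can check directly that $F=Ze^{1/Z}$ satisfies $F=12H^2F_T$, using $H=Z$ and $T=6Z(Z-2)$.}
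\begin{equation}
F=-\Lambda_0+BZe^{1/Z}+3\kappa p_0^2\,(Z-\ln Z).
\end{equation}
The turning point is $Z=1$. The choice $B=-3\kappa p_0^2/(2e)$ keeps $F_{TT}$ finite there, but $F$ remains two-valued.

\item \textbf{Polynomial theories.} By Theorem~\ref{rigid}, these are the only possibility when $\dot\phi^2$ is a finite sum of powers of $t$. They do provide global solutions with a real field for every $n>0$, $n\neq1$. For $F=-\Lambda_0+T+\gamma T^3$, Equation~\eqref{g} with $g=6nF_T$ gives
\begin{equation}
\frac{\kappa\dot\phi^2}2=nx\left[(1-z)(1+3\gamma T^2)+432\,\gamma n^3x^2(1+z)(n+z)\right].
\end{equation}
For $\gamma\ge0$ the first term in the bracket exceeds $1$. The second can be negative only for $t_0<t<t_*$, where $x<t_0^{-2}$ and $(1+z)(n+z)\ge-(n-1)^2/4$. Thus $\dot\phi^2>0$ and $F_T\ge1$ for all $t>0$ whenever
\begin{equation}
0\le\gamma\le\frac{t_0^4}{108\,n^3(n-1)^2}.
\end{equation}
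The potential follows from Equation~\eqref{FE1}. For $\gamma=0$ this is the GR construction of Ellis and Madsen \cite{EM}.
\end{enumerate}

\section{Concluding Remarks}\label{sect7}

The restriction of the curved scalar field solutions to a few values of $n$ came from integrating over $T$. Equation~\eqref{general} avoids that step, and Equations~\eqref{FJ}--\eqref{elem} give the solutions for all real $n\ne0,1$ and all $p$.

The remaining restriction is that $F$ must be single-valued. For $a=a_0t^n$ on $0<t<\infty$, with $n>0$ and $n\ne1$, the three curved geometries behave differently:
\begin{enumerate}
\item $k=-1$, $\delta=+1$: every field with $\dot\phi\ne0$ gives a solution. Among power-law and logarithmic fields, only the model~\eqref{model} has a GR limit.
\item $k=-1$, $\delta=-1$: no non-constant canonical field gives a solution.
\item $k=+1$: no power-law, logarithmic or exponential field gives a solution. If $\dot\phi^2$ is a finite sum of powers, $F$ must be a polynomial, and such solutions exist for every $n$.
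\end{enumerate}

If multi-valued Lagrangians are admitted, as in ref.~\cite{Amoros}, the obstructions no longer apply and Section~\ref{sect4} provides the separate pieces. We have not classified global solutions with $n<0$, and our stability result concerns only homogeneous and isotropic perturbations. Inhomogeneous perturbations of the model~\eqref{model} should be studied before it is used for inflation or DE.

\section*{Abbreviations}

\begin{tabular}{@{}llll}
DE & Dark Energy & FE & Field Equation\\
GR & General Relativity & TRW & Teleparallel Robertson--Walker
\end{tabular}

\begin{thebibliography}{99}
\bibitem{Krssak} M. Kr\v{s}\v{s}\'ak, R. J. van den Hoogen, J. G. Pereira, C. G. B\"ohmer and A. A. Coley, Class. Quantum Grav. \textbf{36}, 183001 (2019).
\bibitem{Review} S. Bahamonde \emph{et al.}, Rep. Prog. Phys. \textbf{86}, 026901 (2023), arXiv:2106.13793.
\bibitem{HJKP} M. Hohmann, L. J\"arv, M. Kr\v{s}\v{s}\'ak and C. Pfeifer, Phys. Rev. D \textbf{100}, 084002 (2019).
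\bibitem{Hohmann} M. Hohmann, Int. J. Geom. Meth. Mod. Phys. \textbf{18}, 2140005 (2021), arXiv:2008.12186.
\bibitem{CHM} A. A. Coley, R. J. van den Hoogen and D. D. McNutt, Class. Quantum Grav. \textbf{39}, 22LT01 (2022).
\bibitem{CLG} A. A. Coley, A. Landry and F. Gholami, \emph{Teleparallel Robertson-Walker geometries and applications}, arXiv:2310.14378.
\bibitem{Setare} M. R. Setare and F. Darabi, \emph{Power-law solutions in $f(T)$ gravity}, arXiv:1110.3962.
\bibitem{Amoros} J. Amor\'os, J. de Haro and S. D. Odintsov, \emph{Bouncing Loop Quantum Cosmology from $F(T)$ gravity}, arXiv:1305.2344.
\bibitem{Chakrabarti} S. Chakrabarti, J. Levi Said and G. Farrugia, \emph{Some aspects of reconstruction using a scalar field in $f(T)$ gravity}, arXiv:1711.04423.
\bibitem{Paliathanasis} A. Paliathanasis, \emph{$f(T)$ cosmology with nonzero curvature}, arXiv:2107.00620.
\bibitem{Casalino} A. Casalino, B. Sanna, L. Sebastiani and S. Zerbini, Phys. Rev. D \textbf{103}, 023514 (2021), arXiv:2010.07609.
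\bibitem{Landry} A. Landry, \emph{Scalar field source Teleparallel Robertson-Walker $F(T)$-gravity solutions}, arXiv:2501.13895.
\bibitem{Landry2} A. Landry, \emph{Chaplygin and Polytropic gases Teleparallel Robertson-Walker $F(T)$ gravity solutions}, arXiv:2508.19912.
\bibitem{Landry3} A. Landry, \emph{Electromagnetic Kantowski--Sachs Solutions in Teleparallel $F(T)$ Gravity}, arXiv:2606.16982.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Section 13.2.
\bibitem{GKP} R. L. Graham, D. E. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed. (Addison-Wesley, 1994), Section 5.4.
\bibitem{Schinzel} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility} (Cambridge University Press, 2000), Chapter 1.
\bibitem{LM} F. Lucchin and S. Matarrese, Phys. Rev. D \textbf{32}, 1316 (1985).
\bibitem{Halliwell} J. J. Halliwell, Phys. Lett. B \textbf{185}, 341 (1987).
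\bibitem{EM} G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. \textbf{8}, 667 (1991).
\end{thebibliography}

\end{document}
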